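\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Shape equivalences of compact spaces are strong at large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map $f\colon A\to X$ of compact Hausdorff spaces is a shape equivalence if $[X,K]\to[A,K]$ is bijective for every polyhedron $K$. It is a strong shape equivalence if $\Map(X,K)\to\Map(A,K)$ is always a weak equivalence. Whether the two notions agree is a problem from the 1970s. We prove that, for each finite-dimensional $K$, they agree at all but finitely many primes. If $\dim K\le d$, every shape equivalence induces a weak equivalence of function spaces into the fibrewise localization of $K$ away from the primes $p\le (d+1)/2$. There is no condition on the dimension of $A$ or $X$, nor on $\pi_1K$. We do not settle the problem at the remaining primes.
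\end{abstract}

\maketitle

{\bf Introduction.} Shape theory records maps into polyhedra up to homotopy, and strong shape theory records the homotopies as well. For a map $f\colon A\to X$ of compact Hausdorff spaces, the two notions of equivalence are characterized as in the abstract \cite{DN}. The question whether they coincide goes back to Chapman and Siebenmann \cite{CS} and to Edwards and Hastings \cite{EH}, and it is discussed in the problem list \cite{DS}. Edwards and Hastings showed that shape equivalent metric compacta are strong shape equivalent, but their argument changes the given equivalence. Dydak and Geoghegan \cite{DG} studied the part of the question that concerns fundamental groups, and answered it under additional hypotheses. The question is not formal: a map can induce bijections on free homotopy classes from all finite complexes without being a weak equivalence \cite{MMS}, \cite{AC}.

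We give a positive answer at large primes. Let $f$ be any shape equivalence of compact Hausdorff spaces, and $K$ any connected complex of dimension at most $d$. Then $\Map(X,K)\to\Map(A,K)$ becomes a weak equivalence when the primes $p\le(d+1)/2$ are inverted in the higher homotopy groups of $K$ (Theorem \ref{main} and Corollary \ref{integral}). This falls short of a complete solution, which would have to treat the small primes too. We know of no published result of this kind for arbitrary compact spaces.

Section 1 fixes the language of local systems and proves two lemmas on cofibre sequences. It then introduces \emph{separated} complexes. These are the complexes whose loop space, after a fixed number of suspensions, has no compact part that meets all powers of the augmentation ideal. We prove that finite-dimensional complexes are separated at large primes (Theorem \ref{largeprimes}). That such loop spaces become simple at large primes is the theme of McGibbon and Wilkerson \cite{MW} and Anick \cite{An}. We need a statement that also controls the multiplication, and prove it directly.

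Section 2 shows that shape equivalences induce weak equivalences of function spaces into every separated complex (Theorem \ref{criterion}). As in \cite{MMS}, everything reduces to the surjectivity of an inclusion $H\subset G$ of fundamental groups. Each double coset of $H$ contains arbitrarily long commutators, and we choose their entries so that the commutator becomes null, one skeleton at a time. Playing commuting loops against finite dimensionality is an idea of Hastings and Heller \cite{HH} and of \cite{DG}. The induction over skeleta is an unstable form of the ghost lemma \cite{Ke}, \cite{Ch}.

\vspace{1ex}

{\bf Notation.} The letters $A$ and $X$ denote compact Hausdorff spaces. All other spaces have the homotopy type of CW complexes. Limits, colimits, fibres and cofibres are homotopy ones. We write $Y_+$ for $Y$ with a disjoint base point, and $0$ for any null class. For $d\ge2$ we put
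$$\Lambda_d=\Z[1/p : p \text{ prime},\ p\le (d+1)/2].$$
Thus every prime $p$ not inverted in $\Lambda_d$ satisfies $2p-2\ge d$.

\section{Preliminaries on local systems}

\subsection{Basic theory}

\begin{para}\label{compact}{\bf Function spaces.}
Write $X$ as an inverse limit of finite polyhedra $X_\lambda$. Then $\Map(X,K)$ is weakly equivalent to the filtered colimit of the spaces $\Map(X_\lambda,K)$. In particular $\Map(X,-)$ preserves finite limits and filtered colimits.
\end{para}

\begin{para}\label{systems}{\bf Local systems.}
A \emph{local system} on a connected complex $L$ is a fibration over $L$. Equivalently, it is a simplicial set, the fibre, with an action of the Kan loop group of $L$. All constructions on local systems are fibrewise, and a space also denotes the corresponding constant system.

Let $F$ be the path fibration, that is, the loop group acting on itself. If $M$ has fibre $M_0$, the shearing map $(g,m)\mapsto(g,g^{-1}m)$ is an equivalence
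$$F\times M\simeq F\times M_0,$$
natural in $M$ and compatible with products. If $M$ is pointed, homotopy classes of maps $F_+\wedge S^j\to M$ correspond to elements of $\pi_jM_0$. Hence if $M_0$ is $(b-1)$-connected, $M$ can be built from cells $F_+\wedge D^j$ with $j\ge b$.
\end{para}

\begin{para}\label{over}{\bf Maps over $X$.}
Fix $l\colon X\to L$, and let $\Gamma_X(M)$ be the space of lifts of $l$ to $M$. For pointed local systems put
$$[M,N]_X=\pi_0\Gamma_X(\Map_*(M,N)).$$
These classes can be composed and smashed, and every map of pointed local systems defines one. We use the following facts, of which (a) and (c) come from \ref{compact}.

(a) Cofibre sequences in $M$ and fibre sequences in $N$ give exact sequences of pointed sets.

(b) $[\Sigma M,N]_X$ is a group, and $[\Sigma^2M,N]_X$ is abelian. Postcomposition is additive, and so is precomposition with a suspension.

(c) $[S^a,-]_X$ preserves filtered colimits.

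(d) The group $\pi_1(\Map(X,L),l)$ acts on all these sets by monodromy. The action respects composition, smash products and sums, and fixes the maps of local systems.

For any complex $W$ and pointed spaces $M,N$ we define in the same way $[M,N]_W=\pi_0\Map(W,\Map_*(M,N))$. Then (a) and (b) still hold.
\end{para}

\subsection{Cofibre sequences}

A map that dies in a cofibre need not lift to the subspace, but its suspension does. This is a variant of Gray's splitting for the fibre of a pinch map \cite{Gr}.

\begin{lemma}\label{lift}
Let $N'\to N\to N''$ be a cofibre sequence of pointed local systems. If $g\in[M,N]_X$ has null image in $[M,N'']_X$, then $\Sigma g$ factors through $\Sigma N'\to\Sigma N$. The same holds for $[-,-]_W$.
\end{lemma}

\begin{proof}
The class $g$ factors through the fibre $E$ of $N\to N''$. So it suffices to factor $\Sigma E\to\Sigma N$ through $\Sigma N'$.

Pull back the pushout $N''=N\cup_{N'}*$ along $*\to N''$. By Mather's cube theorem \cite{Ma}, the pushout of $E\leftarrow N'\times\Omega N''\to\Omega N''$ is contractible. Therefore the Mayer--Vietoris map
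$$\Sigma(N'\times\Omega N'')\longrightarrow\Sigma E\vee\Sigma\Omega N''$$
is an equivalence, and $\Sigma(N'\times\Omega N'')\to\Sigma E$ has a section. Since $N'\times\Omega N''\to E\to N$ is the projection to $N'$ followed by $N'\to N$, the lemma follows.
\end{proof}

\begin{lemma}\label{cells}
Let $Y$ be obtained from $*$ by attaching $m$ cells $F_+\wedge D^j$, all with $j\ge b$. If $w_i\in[S^0,U_i]_X$ satisfy $\Sigma^bw_i=0$, then
$$Y\wedge w_1\wedge\dots\wedge w_m\in[Y,Y\wedge U_1\wedge\dots\wedge U_m]_X$$
is null.
\end{lemma}

\begin{proof}
Let $Y'$ consist of the first $m-1$ cells. By induction $Y\wedge w_1\wedge\dots\wedge w_{m-1}$ is null on $Y'$, so it factors through $Y/Y'=F_+\wedge S^j$. Its smash product with $w_m$ then factors through $F_+\wedge S^j\wedge w_m=0$.
\end{proof}

\subsection{Loop spaces at large primes}

Let $K$ be a connected complex with loop group $\GG$, and let $\GG_0$ be the identity component. For $J\subset\{1,\dots,n\}$ define
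$$\mu_J\colon\GG_0^n\times\GG\to\GG,\qquad \mu_J(x_1,\dots,x_n,x_0)=\Big(\prod_{i\in J}x_i\Big)x_0,$$
with the product taken in increasing order. For $c\ge2$ put
$$\delta_n=\sum_J(-1)^{n-|J|}\,\Sigma^c(\mu_J)_+\colon\ \Sigma^c(\GG_0^n\times\GG)_+\longrightarrow\Sigma^c\GG_+ .$$
This map realizes the expression $(x_1-1)\cdots(x_n-1)x_0$.

\begin{definition}\label{separated}
We call $K$ \emph{separated} if there is $c\ge2$ with the following property. For every finite subcomplex $P\subset\GG$ there are $n\ge1$ and a self-map $\rho$ of $\Sigma^c\GG_+$ such that $\rho|\Sigma^cP_+$ is homotopic to the inclusion and $\rho\,\delta_n=0$.
\end{definition}

\begin{lemma}\label{cover}
If the universal cover of $K$ is separated, so is $K$.
\end{lemma}

\begin{proof}
Choose a vertex in each component of $\GG$. Right translation by these vertices identifies $\Sigma^c\GG_+$ with a wedge of copies of $\Sigma^c(\GG_0)_+$, and $\delta_n$ with a wedge of copies of the corresponding map for $\GG_0$. The translates of the finitely many pieces of $P$ form a finite subcomplex of $\GG_0$. Use the map $\rho$ for this subcomplex on every summand.
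\end{proof}

\begin{definition}
A simply connected complex $N$ is \emph{$d$-local} if its homotopy groups are $\Lambda_d$-modules and $H^i(N;B)=0$ for all $i>d$ and all $\Lambda_d$-modules $B$.
\end{definition}

\begin{theorem}\label{largeprimes}
Every $d$-local complex $N$ is separated, with $c=d+2$.
\end{theorem}

\begin{proof}
Let $\GG=\GG_0$ be the loop group of $N$. Given $P$, fix $m\ge\dim P$.

\vspace{1ex}

{\bf Claim 1.} \emph{There are pointed local systems $*=Q_{m+1}\to Q_m\to\dots\to Q_0$ on $N$, with constant cofibres $Q_j/Q_{j+1}$, and a map $q\colon\Sigma^dF_+\to Q_0$. The fibre of $Q_0$ is simply connected and has no homology above degree $m+d$, and on fibres $q$ is a homology isomorphism in degrees $\le m+d$.} \hfill (proof below)

\vspace{1ex}

{\bf Claim 2.} \emph{On fibres, $(\Sigma^2q)\,\delta_{m+1}=0$.} \hfill (proof below)

\vspace{1ex}

Pass to fibres. By the homology decomposition \cite[Theorem 4H.3]{Ha}, there are a simply connected $V$ with no homology above degree $m+d+2$ and a map $i\colon V\to\Sigma^{d+2}\GG_+$ that is a homology isomorphism up to that degree. By Claim 1, $(\Sigma^2q)i$ is a homotopy equivalence. Put
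$$\rho=i\,\big((\Sigma^2q)i\big)^{-1}\,\Sigma^2q .$$
Then $\rho i\simeq i$. As $i$ is $(m+d+2)$-connected, the inclusion of $\Sigma^{d+2}P_+$ factors through it. Finally $\rho\,\delta_{m+1}=0$ by Claim 2.
\end{proof}

\emph{Proof of Claim 1.} Let $C=C_*(F;\Z)$, a local system of chain complexes on $N$, and put $T_j=\tau_{\ge j}\tau_{\le m}C$. Since $N$ is simply connected, the homology of $C$ consists of the constant systems $H_j=H_j(\GG;\Z)$. Here $H_0=\Z$, and $H_j$ is a $\Lambda_d$-module for $j\ge1$. For $0\le j\le m$, $T_j$ is the cone of a map
$$k_j\colon H_j[j-1]\to T_{j+1}.$$

By descending induction on $j$ we construct $Q_j$, with $(j+d-1)$-connected fibre and reduced chains $\widetilde C_*(Q_j)\simeq T_j[d]$. Suppose $Q=Q_{j+1}$ is given, and put $\beta=j+d+1$. Let $B$ be a Moore space with homology $H_j$ in degree $\beta-2$ and with $\dim B\le\beta-1$. Write $\Z Q=\Omega^\infty(H\Z\wedge Q)$. The map $k_j[d]$ is a section over $N$ of $\Map_*(B,\Z Q)$. We lift it to $\Map_*(B,Q)$.

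The fibre of $Q$ is $(\beta-1)$-connected and $\Lambda_d$-local. By Freudenthal's theorem, $Q\to\Omega^\infty\Sigma^\infty Q$ is $(2\beta-1)$-connected. By Serre's theorem the first $p$-torsion in the stable stems lies in degree $2p-3$, so $\pi_i^s\otimes\Lambda_d=0$ for $0<i<d-1$. Hence $\Sigma^\infty Q\to H\Z\wedge Q$ is $(\beta+d-1)$-connected, and so is $Q\to\Z Q$.

It follows that the fibres of $\Map_*(B,Q)\to\Map_*(B,\Z Q)$ are $(d-1)$-connected. Their homotopy groups $\pi_i$ are $\Lambda_d$-modules. The obstructions to the lift lie in $H^{i+1}(N;\pi_i)$ with $i\ge d$, and these groups vanish. We obtain a map of local systems $B\to Q$ inducing $k_j[d]$. Let $Q_j$ be its cofibre. Then $Q_j/Q_{j+1}=\Sigma B$ is constant.

The fibre of $Q_0$ has $\pi_d=H_0=\Z$, and the generator defines $q$ by \ref{systems}. A map out of $C$ is determined by the image of $1\in H_0$. So $q$ induces the truncation $C[d]\to T_0[d]$. \qed

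\vspace{1ex}

\emph{Proof of Claim 2.} Put $n=m+1$ and $W=\GG^{n+1}$, and regard the $Q_j$ as $\GG$-spaces. Each coordinate $x_i$ of $W$ gives classes $x_i\in[Q_j,Q_j]_W$. They commute with the maps $Q_{j+1}\to Q_j$ and induce the identity of $Q_j/Q_{j+1}$.

Thus $u_i=\Sigma x_i-1\in[\Sigma Q_j,\Sigma Q_j]_W$ has null image in $\Sigma(Q_j/Q_{j+1})$. By Lemma \ref{lift}, $\Sigma u_i$ factors through $\Sigma^2Q_{j+1}$. The classes $\Sigma u_i$ also commute with the maps $\Sigma^2Q_{j+1}\to\Sigma^2Q_j$. So the composite $\Sigma u_1\circ\dots\circ\Sigma u_n$ on $\Sigma^2Q_0$ factors through $\Sigma^2Q_{m+1}=*$.

Let $e\colon S^d\to Q_0$ be the class that defines $q$. Precompose this null composite with $\Sigma^2(x_0e)$ and expand, using \ref{over}(b). The result is $(\Sigma^2q)\,\delta_n$. \qed

\section{Shape equivalences}

{\bf Warning:} \emph{Throughout this section $f\colon A\to X$ is a shape equivalence of compact Hausdorff spaces.}

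\vspace{1ex}

The first subsection reduces the problem to the cosets of a subgroup. The second shows that a certain vanishing condition makes these cosets trivial after suspension. The third verifies the condition for aspherical targets. The last verifies it for separated targets and removes the suspensions.

\subsection{The groups $H$ and $G$}

Let $L$ be a connected complex and $l\colon X\to L$. Put
$$H=\pi_1(\Map(X,L),l),\qquad G=\pi_1(\Map(A,L),lf).$$
A class in $\pi_0\Gamma_A(M)$ is \emph{extendable} if it comes from $\pi_0\Gamma_X(M)$. The group $H$ preserves extendable classes.

\begin{proposition}\label{move}
\emph{(1)} The map $\pi_0\Gamma_X(M)\to\pi_0\Gamma_A(M)$ is injective.

\emph{(2)} Given finitely many extendable classes $a_i$ and finitely many classes $y_j$, of any local systems, there is $t\in G$ that fixes every $a_i$ and makes every $ty_j$ extendable.
\end{proposition}

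\begin{proof}
(1) Suppose $a$ and $a'$ agree on $A$. Then the maps $(a,a)$ and $(a,a')$ from $X$ to $M\times_LM$ are homotopic on $A$, hence on $X$. So some $h\in H$ satisfies $ha=a$ and $ha=a'$.

(2) Taking products, we may assume that there is one $a\colon X\to M'$ and one $y\colon A\to M$. The map $(af,y)\colon A\to M'\times_LM$ is homotopic to $(a'f,y'f)$ for some $(a',y')$ defined on $X$. Since $a'f\simeq af$, we have $a'\simeq a$ as maps into $M'$. By homotopy lifting we may assume $a'=a$. The homotopy from $(af,y)$ to $(af,y'f)$ now projects to a loop $\tau\in\pi_1(\Map(A,M'),af)$. Its image $t\in G$ fixes $af$ and sends $y$ to $y'f$.
\end{proof}

Take for $M$ the free loop fibration of $L$. Then (1) shows that $H$ is a subgroup of $G$, and the action of $G$ is conjugation. So in (2) we may also ask that $t$ commute with finitely many elements of $H$, and conjugate finitely many elements of $G$ into $H$.

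\begin{corollary}\label{reduction}
The map $\Map(X,L)\to\Map(A,L)$ is bijective on components and injective on all homotopy groups. If $H=G$ for every $l$, it is a weak equivalence.
\end{corollary}

\begin{proof}
Apply \ref{move} to the evaluation fibration $M=\Map(S^n,L)\to L$. If $t\in H$ and $ty$ is extendable, then so is $y$.
\end{proof}

\subsection{Lemmas to compute with cosets}

From now on $L$ is a \emph{finite} connected complex with a map to a connected complex $K$, whose loop group is $\GG$. Let $\Ad$ be the pullback to $L$ of the free loop fibration of $K$. Its fibre is $\GG$, with an action by conjugation, and it is pointed by the identity.

Each $g\in G$ has an image $\bar g\in[S^0,\Ad]_A$, and $t\bar g=\overline{tgt^{-1}}$. We write $[g]\in[S^0,\Ad_+]_A$ for the same section regarded in $\Ad_+$, and similarly for tuples. By \ref{systems} we identify $F_+\wedge(\Ad^k)_+$ with $F_+\wedge(\GG^k)_+$, compatibly with multiplication.

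\begin{definition}
A class $u\in[S^0,U]_A$ \emph{carries} $r\in G$ if some map of pointed local systems $U\to\Ad$ sends $u$ to $\bar r$.
\end{definition}

\begin{lemma}\label{commutator}
Suppose $u$ carries $r$, and let $\alpha$ be any class over $A$. There is $s\in G$ such that $s\alpha$ is extendable and, for every $w\in Hs^{-1}$, the class $su\wedge\bar w$ carries an element of $HrH$.
\end{lemma}

\begin{proof}
Choose $s$ such that $s\alpha$ is extendable and $r'=srs^{-1}\in H$. Then $su$ carries $r'$. The commutator $(x,y)\mapsto x^{-1}yxy^{-1}$ is equivariant and sends $\GG\vee\GG$ to the identity, so it defines a map $\Ad\wedge\Ad\to\Ad$. For $w=hs^{-1}$, the class $su\wedge\bar w$ therefore carries
$$r'^{-1}wr'w^{-1}=r'^{-1}hrh^{-1}\in HrH.\qedhere$$
\end{proof}

\begin{definition}
\emph{Condition $(V_c)$} is the following. For every $a\ge0$, every pointed local system $Z$, every extendable $\alpha\in[S^a,F_+\wedge Z]_A$ and every $s\in G$, there is $w\in Hs$ with $\Sigma^c(\alpha\wedge\bar w)=0$.
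\end{definition}

The next remark is where the compactness of $A$ enters in verifying this condition.

\begin{remark}\label{bounded}
Let $\alpha$ and $s$ be as above. By \ref{over}(c), the class
$$\alpha\wedge[s]\in[S^a,F_+\wedge Z\wedge\GG_+]_A$$
factors through $F_+\wedge Z\wedge P_+$ for some finite subcomplex $P\subset\GG$. If $t\in G$ fixes $\alpha$, then $\alpha\wedge[tst^{-1}]=t(\alpha\wedge[s])$. By \ref{over}(d), this class factors through the \emph{same} $P$.
\end{remark}

\begin{proposition}\label{ghost}
Assume $(V_c)$, and put $b=(\dim L+1)(c+1)$. Then every coset $Hr$ contains an element $w$ with $\Sigma^b\bar w=0$.
\end{proposition}

\begin{proof}
Put $e=\dim L$. Let $S_j$ be the system of fibres of the skeleton inclusion $L^{(j)}\to L$, with a disjoint base point added. Then $S_e=S^0$ and $S_{-1}=*$, and $S_j/S_{j-1}$ is the smash product of $F_+$ with a wedge of $j$-spheres. We prove the following for $j=e,e-1,\dots,-1$.

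\emph{Some $u\in[S^0,U]_A$ carries an element of $HrH$ and is such that $\Sigma^au$ lifts to a class $v\in[S^a,\Sigma^aU\wedge S_j]_A$, where $a=(e-j)(c+1)$.}

For $j=e$ take $u=\bar r$. Suppose $u$ and $v$ are given for some $j\ge0$. Let $\alpha$ be the image of $v$ in $\Sigma^aU\wedge(S_j/S_{j-1})$, a system of the form $F_+\wedge Z$. Take $s$ as in Lemma \ref{commutator}. By $(V_c)$ there is $w\in Hs^{-1}$ with $\Sigma^c(s\alpha\wedge\bar w)=0$.

The class $su\wedge\bar w$ carries an element of $HrH$. Its $(a+c)$-fold suspension has the lift $\Sigma^c(sv\wedge\bar w)$, which becomes null when $S_{j-1}$ is collapsed. By Lemma \ref{lift}, one more suspension lifts it to $S_{j-1}$. This is the statement for $j-1$.

For $j=-1$ we obtain an element $hrh'$ of $HrH$ whose image is null after $b$ suspensions. Its conjugate $h'hr\in Hr$ has the same property.
\end{proof}

\subsection{Aspherical targets}

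\begin{proposition}\label{aspherical}
If $K$ is aspherical, every coset $Hr$ contains an element $w$ with $\bar w=0$.
\end{proposition}

\begin{proof}
We may take $\GG$ discrete. We verify $(V_1)$. Given $\alpha$ and $s$, let $P$ be the finite set of Remark \ref{bounded}, and put $n=|P|+1$. By \ref{move}, choose $t_1,\dots,t_n\in G$ successively so that $t_i$ fixes $\alpha$, the element $s_i=t_ist_i^{-1}$ lies in $H$, and $t_i$ commutes with $s_1,\dots,s_{i-1}$.

Let $E\subset\GG^{n+1}$ be the set of tuples $(x,y_1,\dots,y_n)$ such that, with $x_i=y_ixy_i^{-1}$, each $y_j$ commutes with $x_i$ for all $i<j$. Define
$$T_i=\{x_i\notin P\}\subset E,\qquad T=\{x_n\ne x\}\subset E.$$
Then $T\subset T_1\cup\dots\cup T_n$. Indeed, if all $x_i$ lie in $P$, then $x_i=x_j$ for some $i<j$. So $y_j$ commutes with $x_j$, which gives $x=x_j=x_i$. Then $y_n$ commutes with $x$, and $x_n=x$.

The class $\alpha\wedge[s,t_1,\dots,t_n]$ defines $\xi\in[S^a,F_+\wedge Z\wedge E_+]_A$. For $D\subset E$, let $\xi_D$ be its image under the self-map that collapses the wedge summands outside $D$. By Remark \ref{bounded}, $\alpha\wedge[s_i]$ becomes null when the summands indexed by $P$ are collapsed. Smashing with $[s,t_1,\dots,t_n]$ gives $\xi_{T_i}=0$, and hence $\xi_D=0$ for all $D\subset T_i$.

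By \ref{over}(b), $\Sigma\xi_D$ is additive under finite disjoint unions of the sets $D$. So $\Sigma\xi_T=0$. Put $w=s_n^{-1}s\in Hs$. Then $\alpha\wedge\bar w$ is the image of $\xi_T$ under $(x,y_1,\dots,y_n)\mapsto x_n^{-1}x$. This proves $(V_1)$.

Proposition \ref{ghost} now gives $w\in Hr$ with $\Sigma^b\bar w=0$, where $b\ge2$. The map of discrete systems $\Ad\to\pi_0\Omega^b\Sigma^b\Ad$ is injective on fibres, hence on sections. So $\bar w=0$.
\end{proof}

For general $K$, let $\Ad_0\subset\Ad$ be the subsystem with fibre $\GG_0$. Let $G_0$ be the normal subgroup of those $g\in G$ for which $\bar g$ is a section of $\Ad_0$. It is the kernel of $G\to\pi_1\Map(A,B\pi_1K)$.

\begin{corollary}\label{move0}
Every coset $Hr$ meets $G_0$. In Proposition \ref{move}\emph{(2)} one can take $t\in G_0$.
\end{corollary}

\begin{proof}
The first statement is \ref{aspherical} for $L\to B\pi_1K$.

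For the second, recall that $t$ is the image of a loop $\tau$ at $af$ in $\Map(A,M')$. Both $a$ and $\tau$ take values in a finite subcomplex $L'$ of $M'$. The components of $L'$ split $X$ and $A$ into closed and open pieces, on which $f$ restricts to shape equivalences. Apply \ref{aspherical} to each component, with target $B\pi_1K$. We obtain $\eta\in\pi_1(\Map(X,L'),a)$ such that $\eta\tau$ is trivial in $B\pi_1K$.

Let $h\in H$ be the image of $\eta$. Then $ht\in G_0$ fixes $af$, and $hty$ is extendable.
\end{proof}

\subsection{Separated targets}

\begin{lemma}\label{vanishing}
If $K$ is separated, with $c$ as in Definition \ref{separated}, then $(V_c)$ holds.
\end{lemma}

\begin{proof}
Given $\alpha$ and $s$, take $P$ as in Remark \ref{bounded}, and then $n$ and $\rho$ as in Definition \ref{separated}. Define an additive map
$$\Phi\colon\Z[G]\to[S^{a+c},F_+\wedge Z\wedge\Sigma^c\GG_+]_A,\qquad \Phi(g)=\Sigma^c(\alpha\wedge[g]).$$
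If $t$ fixes $\alpha$, then $t\Phi(y)=\Phi(tyt^{-1})$. By Remark \ref{bounded},
\begin{equation}\label{fixed}
\rho_*\Phi(tst^{-1})=\Phi(tst^{-1})\qquad\text{whenever $t$ fixes $\alpha$.}
\end{equation}

Let $I\subset\Z[G]$ be the ideal generated by the elements $g-1$ with $g\in G_0$. Since $G_0$ is normal, $I^n$ is spanned by the products $(g_1-1)\cdots(g_n-1)g_0$ with $g_1,\dots,g_n\in G_0$ and $g_0\in G$. By \ref{over}(b), $\Phi$ sends such a product to the image under $\delta_n$ of $\Sigma^c(\alpha\wedge[g_1,\dots,g_n,g_0])$. Therefore
\begin{equation}\label{killed}
\rho_*\Phi(I^n)=0.
\end{equation}

Define $y_0,\dots,y_n\in\Z[G]$, starting from $y_0=s$. Given $y_k$, use \ref{move0} to choose $t\in G_0$ that fixes $\alpha$ and conjugates the support of $y_k$ into $H$. Put
$$y_{k+1}=y_k-ty_kt^{-1}=\big(y_k(t-1)-(t-1)y_k\big)t^{-1}.$$
By induction $y_k\in I^k$ and $s-y_k\in\Z[H]$. Moreover $y_k$ is an integer combination of conjugates of $s$ by elements that fix $\alpha$. Now \eqref{fixed} and \eqref{killed} give $\Phi(y_n)=0$. Thus $\Phi(s)=\Phi(z)$, where $z=s-y_n\in\Z[H]$.

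Finally choose $t\in G$ that fixes $\alpha$, commutes with the support of $z$, and satisfies $s'=tst^{-1}\in H$. Then
$$\Phi(s')=t\Phi(s)=t\Phi(z)=\Phi(z)=\Phi(s).$$
Smash this equality with $[s'^{-1}]$ and apply the multiplication of $\Ad$. For $w=s'^{-1}s\in Hs$ we get $\Phi(w)=\Phi(1)$. Applying the pointed map $\Ad_+\to\Ad$ gives $\Sigma^c(\alpha\wedge\bar w)=0$.
\end{proof}

\begin{theorem}\label{criterion}
If $K$ is separated, then $\Map(X,K)\to\Map(A,K)$ is a weak equivalence.
\end{theorem}

\begin{proof}
By Corollary \ref{reduction}, it suffices to prove surjectivity on fundamental groups. A map $k\colon X\to K$ and a loop at $kf$ take values in a finite connected subcomplex $L\subset K$. So the loop is $\bar r$ for some $r\in G$. It is enough to find $r'\in HrH$ with $\bar r'=0$, since $\bar r$ then lies in the image of $H$.

Let $b$ be given by \ref{vanishing} and \ref{ghost}. Start with the class $\bar r$ and apply Lemma \ref{commutator} $b$ times, each time with $w\in G_0$, which is possible by \ref{move0}. We obtain a class in $[S^0,\Ad\wedge\Ad_0^{\wedge b}]_A$ that carries an element of $HrH$. The fibre of $\Ad\wedge\Ad_0^{\wedge b}$ is $(b-1)$-connected. By \ref{systems} and \ref{over}(c), the class lifts to a system $Y$ with finitely many cells, say $m$, all of dimension at least $b$. The lift carries the same element.

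Apply Lemma \ref{commutator} $m$ more times, now choosing each $w$ with $\Sigma^b\bar w=0$, which is possible by \ref{ghost}. This property is preserved by the action of $G$. So some element $r'\in HrH$ is carried by a class
$$y\wedge\bar w_1\wedge\dots\wedge\bar w_m,\qquad y\in[S^0,Y]_A,\quad \Sigma^b\bar w_i=0 .$$
This class is null by Lemma \ref{cells}. Hence $\bar r'=0$.
\end{proof}

Combining \ref{cover}, \ref{largeprimes} and \ref{criterion}, we obtain the main result.

\begin{theorem}\label{main}
Let $f\colon A\to X$ be a shape equivalence of compact Hausdorff spaces. Let $K$ be a connected complex whose universal cover is $d$-local for some $d\ge2$. Then
$$f^*\colon\Map(X,K)\longrightarrow\Map(A,K)$$
is a weak homotopy equivalence. \qed
\end{theorem}

\begin{corollary}\label{integral}
Let $K$ be a connected complex of dimension at most $d$, where $d\ge2$. Let $K\to K'$ be the fibrewise $\Lambda_d$-localization of $K\to B\pi_1K$ \emph{\cite{BK}}.

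\emph{(1)} $\Map(X,K')\to\Map(A,K')$ is a weak equivalence.

\emph{(2)} For $n\ge2$ and every base point, $\pi_n\Map(X,K)\to\pi_n\Map(A,K)$ is injective. Its cokernel is a torsion group involving only the primes $p\le(d+1)/2$.
\end{corollary}

\begin{proof}
The universal cover of $K'$ is the localization of that of $K$, so it is $d$-local. This gives (1).

For a finite polyhedron $Y$ and $n\ge2$, the five lemma and induction on the cells of $Y$ give
$$\pi_n\Map(Y,K)\otimes\Lambda_d\cong\pi_n\Map(Y,K').$$
By \ref{compact} the same holds for $X$ and $A$. So (2) follows from (1) and \ref{reduction}.
\end{proof}

\begin{remark}
For $d=2$ no prime is inverted, and for $d\le4$ only the prime $2$ is. Localization enters the proof of Theorem \ref{main} only through Claim 1 of Theorem \ref{largeprimes}. We make no claim that arbitrary finite complexes are separated, and the primes $p\le(d+1)/2$ are what remains of the original problem.
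\end{remark}

\end{document}
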